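\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\llangle}{\langle\hspace{-2.5pt}\langle}
\newcommand{\rrangle}{\rangle\hspace{-2.5pt}\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cL}{c_{\mathrm{LMF}}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\clM}{\overline{\operatorname{span}\mathcal{M}}}

\title{Limits of linear max filtering in bilipschitz invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

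\begin{document}
\maketitle

\begin{abstract}
Cahill, Iverson, Mixon and Willey proved for three families of groups that a max filter bank followed by a linear map can come arbitrarily close to the Euclidean distortion of the orbit space, and they asked whether every compact group has this property.
We show that the answer is no, already for a cyclic group acting on $\C^3$.
For each $N\geq3$, we give a cyclic group whose orbit space $\C^N/G$ has Euclidean distortion at most $2.1$, while every linear image of a max filter bank has distortion at least $\frac32\sqrt{N-1}$.
For other cyclic groups, the gap is exponential in the dimension.
In the positive direction, we extend their theorem to roots of unity acting on $\C^N$ and to orthogonal and unitary groups acting on matrices of any shape, which includes complex phase retrieval.
\end{abstract}

\section{Introduction}

\subsection{Bilipschitz invariant theory}

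Let $V$ be a finite-dimensional real inner product space and let $G\leq\operatorname{O}(V)$ be compact.
The orbits $[x]:=G\cdot x$ form a metric space $V/G$ under
\[
d([x],[x']):=\min_{g\in G}\|x-gx'\|.
\]
For a $G$-invariant map $f$ from $V$ to a Hilbert space, let $\alpha(f)$ and $\beta(f)$ be the best constants in
\[
\alpha(f)\,d([x],[x'])\leq\|f(x)-f(x')\|\leq\beta(f)\,d([x],[x']).
\]
The \textbf{distortion} of $f$ is $\beta(f)/\alpha(f)$, and its infimum over all such $f$ is the \textbf{Euclidean distortion} $c_2(V/G)$.
Invariants of small distortion let one run Euclidean algorithms on data that is defined only up to symmetry~\cite{CIM}.
The exact value of $c_2(V/G)$ is rarely known.
It equals $1$ for finite reflection groups~\cite{MP}, and the following are the other principal cases.
We give complex spaces the real inner product $\operatorname{Re}(x^*y)$, and we write $C_r$ for the group of $r$th roots of unity.

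\begin{example}\label{ex.known}\
\begin{itemize}
\item[(a)]
\textit{Roots of unity.}
Let $C_r$ act on $\C^N$ by scalars, with $r\geq2$.
Then $c_2(\C^N/C_r)=r\sin\frac{\pi}{2r}$ by \cite[Theorem~16]{BDMQV}.
This value is attained (see Subsection~\ref{sec.roots}) by
\[
h(x)=\Big(\cos\tfrac{\pi}{2r}\cdot\frac{xx^*}{\|x\|},\ \sin\tfrac{\pi}{2r}\cdot\frac{x^{\otimes r}}{\|x\|^{r-1}}\Big).
\]
\item[(b)]
\textit{Orthogonal and unitary groups.}
Let $\operatorname{O}(r)$ act on $\R^{r\times N}$, or $\operatorname{U}(r)$ on $\C^{r\times N}$, by left multiplication, with $r\geq1$ and $N\geq2$.
Then $h(X)=(X^*X)^{1/2}$ has distortion $\sqrt2$, and this is the Euclidean distortion; see \cite{BD} and \cite[Proposition~17, Remark~18]{BDMQV}.
\end{itemize}
\end{example}

\subsection{Max filtering and main result}

Max filtering~\cite{CIMP} supplies invariants for every group.
The \textbf{max filter} with template $y\in V$ is
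\[
x\longmapsto\llangle[x],[y]\rrangle:=\max_{g\in G}\langle x,gy\rangle,
\]
and a list of $m$ max filters is a \textbf{max filter bank} $\Phi\colon V\to\R^m$.
For finite $G$, a large enough generic bank is bilipschitz~\cite{CIMP,BT}, but its distortion can be far from optimal~\cite{MP,Tsoukanis,XXX}.
Cahill, Iverson, Mixon and Willey~\cite{CIMW} proposed to repair this with a linear layer.
Put
\[
\cL(V/G):=\inf\big\{\text{distortion of }L\circ\Phi\big\},
\]
where the infimum runs over all $m$ and $n$, all banks $\Phi\colon V\to\R^m$, and all linear maps $L\colon\R^m\to\R^n$.
Their main theorem \cite[Theorem~3]{CIMW} gives $\cL=c_2$ for finite rotation groups of the plane, for $\{\pm I\}$, and for finite reflection groups.
Supported by experiments, they asked whether it extends to all compact groups \cite[Problem~6(a)]{CIMW}.
We answer this question.
Throughout, $e(t):=\exp(2\pi\I t)$.

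\begin{theorem}[Main result]\label{thm.main}\
\begin{itemize}
\item[(a)]
Fix $N\geq3$.
For every sufficiently large odd square $p$, the cyclic group $G\leq\operatorname{U}(N)$ generated by $\operatorname{diag}\big(e(1/p),e(1/p^2),\ldots,e(1/p^N)\big)$ satisfies
\[
c_2(\C^N/G)\leq2.1<\tfrac32\sqrt{N-1}\leq\cL(\C^N/G).
\]
\item[(b)]
There is a universal constant $C$ such that for every $N\in\{4,7,10,\ldots\}$, some finite cyclic group $G\leq\operatorname{U}(N)$ satisfies
\[
c_2(\C^N/G)\leq CN^5
\qquad\text{and}\qquad
\cL(\C^N/G)\geq3^{(N-1)/6}.
\]
\end{itemize}
\end{theorem}

Thus $\cL$ is not bounded by any function of $c_2$, and $\cL/c_2$ is not bounded by any polynomial in the dimension.
The embedding behind (a) is positively homogeneous and finite dimensional, so neither of these features of $L\circ\Phi$ accounts for the gap.
In contrast, the theorem of~\cite{CIMW} does extend to all of Example~\ref{ex.known}.

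\begin{theorem}\label{thm.positive}
Let $G$ and $h$ be as in Example~\ref{ex.known}.
For every $\epsilon>0$, there are a max filter bank $\Phi\colon V\to\R^m$ and a linear map $L$ into the target space of $h$ such that $L\circ\Phi$ has distortion at most $c_2(V/G)+\epsilon$.
In case (a), and in case (b) with $r=1$, one may take $m=O_G(\epsilon^{-2})$.
\end{theorem}

The planar and $\{\pm I\}$ cases of~\cite{CIMW} are (a) with $N=1$ and the real case of (b) with $r=1$.
Theorem~\ref{thm.positive} also settles $\C^2/S^1$ and $(\R^2)^2/\operatorname{O}(2)$, for which \cite[Section~5]{CIMW} gave numerical evidence.

\subsection{Three estimates and proof of main result}

The lower bounds in Theorem~\ref{thm.main} come from one family of groups.
Fix $b\geq1$, $J\geq2$, pairwise coprime odd integers $p_1,\ldots,p_b$, and an odd integer $k$.
Put $Q:=(p_1\cdots p_b)^J$, and let $g\in\Z$ act on $(x,z)\in\C^{b\times J}\oplus\C$ by
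\begin{equation}\label{eq.action}
x_{is}\longmapsto e(g/p_i^s)\,x_{is},
\qquad
z\longmapsto e\big(g/(kQ)\big)\,z.
\end{equation}
This defines a cyclic group $G$ of order $kQ$.

\begin{theorem}\label{thm.lower}
If $P:=\min\{k,p_1,\ldots,p_b\}$ is sufficiently large in terms of $b$ and $J$, then the group~\eqref{eq.action} satisfies $\cL(V/G)\geq\frac32J^{b/2}$.
\end{theorem}

Here is the mechanism.
The stabilizer of $x$ acts on $z$ as some $C_r$, and near $x$, a good embedding must use frequencies in $\arg z$ that are small multiples of $r$.
A linear combination of max filters cannot switch these frequencies off at points with a smaller stabilizer.
At points with the smallest stabilizer, $J^b$ disjoint sets of frequencies are then present at once, and their energies add.
A general embedding is under no such constraint:

\begin{theorem}\label{thm.upper}\
\begin{itemize}
\item[(a)]
The group in Theorem~\ref{thm.main}(a) satisfies $c_2(\C^N/G)\leq2.1$ when $p$ is large enough.
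\item[(b)]
Every finite group $G$ of diagonal unitary $N\times N$ matrices satisfies $c_2(\C^N/G)\leq CN^5$, where $C$ is universal.
\end{itemize}
\end{theorem}

A bound on $c_2$ that depends only on the dimension is due to Eriksson-Bique~\cite{EB}.
We need the explicit bounds above in order to compare with Theorem~\ref{thm.lower}.

For Theorem~\ref{thm.positive}, we follow the strategy of~\cite{CIMW}.
Let $\clM$ denote the closure of the span of the max filters in the Lipschitz norm $\|\cdot\|_{\Lip}$, among positively homogeneous functions $V\to\R$.

\begin{theorem}\label{thm.closure}
In Example~\ref{ex.known}, every real coordinate function of $h$ lies in $\clM$.
In case (a), and in case (b) with $r=1$, it is within $O_G(m^{-1/2})$ of a linear combination of $m$ max filters.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm.main} and~\ref{thm.positive}]
For Theorem~\ref{thm.main}(a), apply Theorem~\ref{thm.lower} with $b=1$, $J=N-1$ and $p_1=k=p$, together with Theorem~\ref{thm.upper}(a); note that $\frac32\sqrt2>2.12$.
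For Theorem~\ref{thm.main}(b), take $J=3$, $N=3b+1$, and large distinct primes $p_i$ and $k$, and apply Theorems~\ref{thm.lower} and~\ref{thm.upper}(b).

For invariant $f$, the triangle inequality shows that $\alpha(f)$ and $\beta(f)$ differ from $\alpha(h)$ and $\beta(h)$ by at most $\|f-h\|_{\Lip}$; see \cite[Lemmas~8 and~9]{CIMW}.
Hence Theorem~\ref{thm.positive} follows from Theorem~\ref{thm.closure}.
\end{proof}

Our counterexamples begin in real dimension $6$, and our lower bound grows only when the dimension does.
We leave the following open.

\begin{problem}
Is $\cL=c_2$ for all compact subgroups of $\operatorname{O}(d)$ when $d\in\{3,4,5\}$?
For fixed $d$, is $\cL(\R^d/G)$ bounded over all finite $G\leq\operatorname{O}(d)$?
\end{problem}

\subsection{Roadmap}

Sections~\ref{sec.lower}, \ref{sec.upper} and~\ref{sec.closure} prove Theorems~\ref{thm.lower}, \ref{thm.upper} and~\ref{thm.closure}, respectively.
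They can be read independently, apart from formula~\eqref{eq.fourier}, which is used again in Section~\ref{sec.closure}.

\section{Blow-ups of max filters and proof of Theorem~\ref{thm.lower}}\label{sec.lower}

Let $G$ be given by~\eqref{eq.action}, with $P\geq3$, and write $[J]:=\{1,\ldots,J\}$ and $M:=J^b$.
Fix a map
\[
f=\sum_{y}L_y\,\llangle[\cdot],[y]\rrangle,
\qquad L_y\in\R^n,
\]
where $y=((y_{is}),y_0)$ runs over finitely many templates.
Write $\alpha=\alpha(f)$ and $\beta=\beta(f)$.
For $\ell\in\{0,\ldots,J\}^b$, put $q_\ell:=\prod_ip_i^{\ell_i}$ and $r_\ell:=kQ/q_\ell$.
Each $r_\ell$ is odd and at least $P$, and $q_\ell\Z$ acts on $z$ as $C_{r_\ell}$.

For $r\geq2$, let $\tau_r(\varphi):=\max_{t\in\Z}\cos(\varphi+2\pi t/r)$.
As computed in \cite[proof of Theorem~14]{CIMW}, its Fourier coefficient $\hat\tau_r(a)$ vanishes unless $r\mid a$, in which case
\begin{equation}\label{eq.fourier}
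\hat\tau_r(a)=(-1)^{a/r+1}\frac{\kappa_r}{a^2-1},
\qquad
\kappa_r:=\frac r\pi\sin\frac\pi r\in\Big[1-\frac{\pi^2}{6r^2},\,1\Big].
\end{equation}
When $r$ is odd, the sign is $(-1)^{a+1}$.
So $\hat\tau_r(a)$ is almost independent of which large odd divisor $r$ of $a$ is used.
This is the fact that drives the proof.

\subsection{Blow-ups along flags}

Passing to a stabilizer by rescaling near a point is a known way to bound distortion from below~\cite{BDMQV}.
We will compare several such rescalings of the same map.

A \textbf{flag} $\sigma=(\sigma_1,\ldots,\sigma_b)$ consists of nonempty ordered lists $\sigma_i$ of distinct elements of $[J]$.
Concatenating them gives a list of positions $(i,s)$, say of length $w$.
Take a matrix $\theta\in\C^{b\times J}$ with unimodular entries.
For $\delta>0$, let $x_\delta$ have the entry $\delta^t\theta_{is}$ at the $t$th position $(i,s)$ of the flag, and zeros elsewhere.
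Define
\[
f_{\sigma,\theta}(z):=\lim_{\delta\to0}\delta^{-w-1}\big(f(x_\delta,\delta^{w+1}z)-f(x_\delta,0)\big).
\]
Since $G$ is finite, for small $\delta$ the maximum defining a max filter is taken lexicographically in the powers of $\delta$.
So the limit exists, and the template $y$ contributes
\begin{equation}\label{eq.blowup}
L_y\max_{g\in A}\operatorname{Re}\big(e(g/(kQ))\,z\,\overline{y_0}\big),
\end{equation}
where $A$ is the set of $g\in\Z$ that lexicographically maximize the numbers $\operatorname{Re}(e(g/p_i^s)\theta_{is}\overline{y_{is}})$, listed in the order of the flag.
Let $\hat f_{\sigma,\theta}(a)\in\C^n$ be the $a$th Fourier coefficient of $\varphi\mapsto f_{\sigma,\theta}(e^{\I\varphi})$.

\begin{lemma}\label{lem.blowup}
Let $r=r_\ell$, where $\ell_i=\max\sigma_i$.
Then $\hat f_{\sigma,\theta}$ is supported on $r\Z$, and
\[
\sum_{a\in\Z}a^2\|\hat f_{\sigma,\theta}(a)\|^2\leq\beta^2,
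\qquad
\sum_{m\text{ odd}}\|\hat f_{\sigma,\theta}(mr)\|^2\geq\alpha^2\sin^2\frac{\pi}{2r}.
\]
\end{lemma}

\begin{proof}
The stabilizer of $x_\delta$ is $q_\ell\Z$, and every other group element moves $x_\delta$ by at least a constant times $\delta^w$.
For fixed $z,z'$ and small $\delta$, the distance between the orbits of $(x_\delta,\delta^{w+1}z)$ and $(x_\delta,\delta^{w+1}z')$ is therefore $\delta^{w+1}$ times the distance between $z$ and $z'$ in $\C/C_r$.
Hence $f_{\sigma,\theta}$ is $C_r$-invariant, with lower and upper Lipschitz bounds $\alpha$ and $\beta$ on $\C/C_r$.
The first inequality is Parseval's identity for the derivative in $\varphi$.
The second is Parseval's identity for $f_{\sigma,\theta}(e^{\I\varphi})-f_{\sigma,\theta}(e^{\I(\varphi+\pi/r)})$, whose norm is at least $2\alpha\sin\frac{\pi}{2r}$.
\end{proof}

We now describe $A$.
Assume that each $\theta_{is}$ avoids the finitely many values for which two distinct $p_i^s$th roots of unity $\omega$ give the same $\operatorname{Re}(\omega\theta_{is}\overline{y_{is}})$ for some template with $y_{is}\neq0$.
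Fix $y$, and put $S_i:=\{s:y_{is}\neq0\}$.
By the Chinese remainder theorem, the maximization splits over $i$, and for each $i$ it runs as follows.
Start at level $0$, with the unique residue class modulo $p_i^0$, and read the entries $s$ of $\sigma_i$ in order.
If $s\notin S_i$, or if $s$ is at most the current level, do nothing.
Otherwise, move to level $s$ and refine the current class to the class modulo $p_i^s$ that maximizes $\operatorname{Re}(e(g/p_i^s)\theta_{is}\overline{y_{is}})$.
The process ends with a class $g_i$ at level $\ell_i=\max(S_i\cap\sigma_i)$, where $\max\emptyset:=0$.
Then $A$ is the class modulo $q_\ell$ determined by $g_1,\ldots,g_b$.
Note that $\ell$ does not depend on $\theta$.

For $\bj\in[J]^b$, define a set of frequencies and a seminorm by
\[
\Omega_\bj:=\{mr_\bj:p_i\nmid m\text{ for all }i\},
\qquad
\|F\|_\bj^2:=\sum_{a\in\Omega_\bj}a^2\|F(a)\|^2.
\]
The $M$ sets $\Omega_\bj$ are pairwise disjoint.
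Take $a=mr_\bj\in\Omega_\bj$.
Then $r_\ell\mid a$ exactly when $\ell\geq\bj$ entrywise.
Also $a/(kQ)=m/q_\bj=\sum_im_i/p_i^{j_i}$ for some integers $m_i$ with $p_i\nmid m_i$.
At $z=e^{\I\varphi}$, the maximum in~\eqref{eq.blowup} equals $|y_0|\,\tau_{r_\ell}(\varphi+2\pi g/(kQ)-\arg y_0)$ for any $g\in A$.
So~\eqref{eq.fourier} gives
\begin{equation}\label{eq.coefficient}
\hat f_{\sigma,\theta}(a)=\sum_y\lambda_y(a)\,\kappa_{r_\ell}\prod_{i=1}^b\psi_i(\sigma_i),
\end{equation}
where $\ell$ and $\psi_i$ depend on $y$, and
\[
\lambda_y(a):=\frac{(-1)^{a+1}}{a^2-1}|y_0|e^{-\I a\arg y_0}L_y,
\qquad
\psi_i(\sigma_i):=\begin{cases}e(m_ig_i/p_i^{j_i})&\text{if }\ell_i\geq j_i,\\0&\text{otherwise.}\end{cases}
\]
The coefficient $\lambda_y(a)$ is the same for all flags.

\subsection{Comparing flags}

Fix $\bj\in[J]^b$.
Define the \textbf{full flag} $\sigma^*$, and a flag $\sigma^t$ for each $t\in[J]^b$ with $t\geq\bj$, by
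\[
\sigma_i^*:=(1,\ldots,J),
\qquad
\sigma_i^t:=(1,\ldots,j_i-1,\ t_i+1,\ldots,J,\ j_i).
\]
Write $\sigma^\circ$ for $\sigma^t$ with $t=(J,\ldots,J)$, so that $\sigma_i^\circ=(1,\ldots,j_i)$.
The full flag does not depend on $\bj$.
Let $\E_\bj$ denote the uniform average over the entries $\theta_{is}$ with $s>j_i$.

\begin{lemma}\label{lem.average}
For every template, every $a\in\Omega_\bj$ and every $i$,
\[
\E_\bj\,\psi_i(\sigma_i^*)=\psi_i(\sigma_i^\circ),
\qquad
\E_\bj\,\psi_i(\sigma_i^t)=\begin{cases}\psi_i(\sigma_i^\circ)&\text{if }\max S_i\leq t_i,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
We drop the index $i$, except on $m_i$.
Every list in question begins with $1,\ldots,j-1$.
Suppose that the next entry belonging to $S$ exists and exceeds $j$.
We claim that $\psi$ then has average $0$.
Indeed, multiply $\theta_s$ by $e(p^{j-1}/p^s)$ for every $s>j$.
The class obtained from $1,\ldots,j-1$ is invariant under translation by $p^{j-1}$, and all later refinements use entries $s>j$.
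So the final class $g$ becomes $g-p^{j-1}$, and $\psi$ is multiplied by $e(-m_i/p)\neq1$.
Since this substitution preserves the measure, the claim follows.

Consider $\sigma^*$.
If $j\in S$, then $g$ modulo $p^j$ is decided by the first $j$ entries, and so $\psi(\sigma^*)=\psi(\sigma^\circ)$.
If $j\notin S$, then $\psi(\sigma^\circ)=0$, and either $\max S<j$ and $\psi(\sigma^*)=0$, or the claim applies.
Now consider $\sigma^t$.
If $\max S\leq t$, then the entries $t+1,\ldots,J$ do nothing, and so $\psi(\sigma^t)=\psi(\sigma^\circ)$.
Otherwise the claim applies.
\end{proof}

The next lemma says that the frequencies present at $\sigma^\circ$ survive at the full flag.
The coefficients $L_y$ may be huge, and the role of the flags $\sigma^t$ is to control the error in terms of $\beta$ alone.

\begin{lemma}\label{lem.transfer}
For almost every $\theta$, we have $\big\|\E_\bj\hat f_{\sigma^*,\theta}-\hat f_{\sigma^\circ,\theta}\big\|_\bj\leq2M^2\beta/P^2$.
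\end{lemma}

\begin{proof}
For $\mu\in[J]^b$ with $\mu\geq\bj$, define a function on $\Omega_\bj$ by
\[
\Lambda_\mu(a):=\sum_{y\,:\,\max S_i=\mu_i\ \forall i}\lambda_y(a)\prod_i\psi_i(\sigma_i^\circ).
\]
The product vanishes unless $j_i\in S_i$ for all $i$.
A template that contributes to $\Lambda_\mu$ therefore has level $\mu$ for the flag $\sigma^*$, and level $\bj$ for every flag $\sigma^t$ with $t\geq\mu$.
Since $\psi_i$ depends only on the $i$th row of $\theta$, formula~\eqref{eq.coefficient} and Lemma~\ref{lem.average} give the following identities on $\Omega_\bj$:
\[
\E_\bj\hat f_{\sigma^*,\theta}=\sum_{\mu\geq\bj}\kappa_{r_\mu}\Lambda_\mu,
\qquad
\E_\bj\hat f_{\sigma^t,\theta}=\kappa_{r_\bj}\sum_{\bj\leq\mu\leq t}\Lambda_\mu.
\]
By Lemma~\ref{lem.blowup} and convexity, $\|\E_\bj\hat f_{\sigma^t,\theta}\|_\bj\leq\beta$ for every $t$.
Each $\Lambda_\mu$ is an alternating sum of at most $2^b\leq M$ of the partial sums above, and so $\|\Lambda_\mu\|_\bj\leq M\beta/\kappa_3$.
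Finally, $\hat f_{\sigma^\circ,\theta}$ is unchanged by $\E_\bj$, and so the difference to be estimated is $\sum_\mu(\kappa_{r_\mu}-\kappa_{r_\bj})\Lambda_\mu$.
This sum has at most $M$ terms, we have $|\kappa_{r_\mu}-\kappa_{r_\bj}|\leq\pi^2/(6P^2)$, and $\pi^2/(6\kappa_3)<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Apply Lemma~\ref{lem.blowup} to $\sigma^\circ$, for which $r=r_\bj\geq P$.
If $m\neq0$ and $mr\notin\Omega_\bj$, then $|m|\geq P$.
Since $r\sin\frac{\pi}{2r}$ increases with $r$,
\[
\alpha P\sin\frac{\pi}{2P}
\leq\Big(\sum_{m\neq0}r^2\|\hat f_{\sigma^\circ,\theta}(mr)\|^2\Big)^{1/2}
\leq\|\hat f_{\sigma^\circ,\theta}\|_\bj+\frac\beta P.
\]
Use Lemma~\ref{lem.transfer} and average over all of $\theta$ to get
\[
\alpha P\sin\frac{\pi}{2P}\leq\E_\theta\|\hat f_{\sigma^*,\theta}\|_\bj+\frac\beta P+\frac{2M^2\beta}{P^2}
\qquad\text{for every }\bj\in[J]^b.
\]
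The sets $\Omega_\bj$ are disjoint, so Lemma~\ref{lem.blowup} and Cauchy--Schwarz give $\sum_\bj\|\hat f_{\sigma^*,\theta}\|_\bj\leq\sqrt M\,\beta$.
Averaging over $\bj$ yields
\[
\alpha P\sin\frac{\pi}{2P}\leq\beta\Big(\frac1{\sqrt M}+\frac1P+\frac{2M^2}{P^2}\Big).
\]
This holds for every $f$.
The resulting lower bound on $\beta/\alpha$ tends to $\frac\pi2\sqrt M>\frac32\sqrt M$ as $P\to\infty$.
\end{proof}

\section{Embeddings of diagonal quotients and proof of Theorem~\ref{thm.upper}}\label{sec.upper}

Write $x_j=\rho_je^{\I\theta_j}$.
Both of our embeddings are defined where all $\rho_j>0$, and each coordinate has the form $a(\rho)e^{\I m\cdot\theta}$ with $a\geq0$ and $m\in\Z^N$.
Variations of $\rho$ and of $\theta$ therefore have orthogonal effects.
The omitted set is a finite union of subspaces of real codimension $2$, so a bound on the derivative is a global Lipschitz bound, and the maps extend to $\C^N$ by continuity.
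It suffices to check lower bounds where all $\rho_j>0$.

For fixed $\rho$, the angles range over a flat torus.
Our constructions adapt two approaches to embedding flat tori: Gram--Schmidt coordinates, as in Khot and Naor~\cite{KN}, and smooth weights on a lattice at several scales, as in Haviv and Regev~\cite{HR}.
The additional task is to make these embeddings vary in a Lipschitz way with $\rho$.

\subsection{Proof of Theorem~\ref{thm.upper}(a): A chain of scales}

Write $p=K^2$.
Here $o(1)$ refers to $K\to\infty$ with $N$ fixed, uniformly in the points considered.
Put $u_j:=p^j\theta_j$, $u_0:=0$ and $w_j:=\rho_j/p^j$.
The generator of $G$ adds $2\pi$ to each of $u_1,\ldots,u_N$.
For $0\leq j<N$, define
\[
T_j:=\Big(\sum_{\ell>j}w_\ell^2\Big)^{1/2},
\qquad
S_j:=p^jT_j,
\qquad
R_0:=S_0,
\qquad
R_j:=\frac{\rho_jS_j}{\sqrt{\rho_j^2+S_j^2}}\quad(j\geq1),
\]
\[
F_j(x):=R_j\,e^{\I u_j/p^j}\,\psi_j^{\otimes K},
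\qquad
\psi_j:=\Big(\frac{w_\ell}{T_j}\,e^{-\I u_\ell/(Kp^j)}\Big)_{\ell>j}.
\]
Each $u_\ell/(Kp^j)$ is an integer multiple of $\theta_\ell$, so $F_j$ is well defined.
The generator multiplies $e^{\I u_j/p^j}$ by $e(p^{-j})$ and $\psi_j^{\otimes K}$ by $e(-p^{-j})$, so $F_j$ is invariant.
Our embedding is
\[
F:=(\gamma\rho,F_0,\ldots,F_{N-1}),
\qquad
\gamma^2:=\frac4{\pi^2}+\frac8{27}.
\]
We will show that $\beta(F)^2\leq1+\gamma^2+o(1)$ and $\alpha(F)^2\geq4/\pi^2-o(1)$.
This suffices, since $\frac\pi2\sqrt{1+\gamma^2}<2.05$.

For each $j$, draw $\ell_1,\ldots,\ell_K>j$ independently, with probabilities $w_\ell^2/T_j^2$.
For $v=(v_0,\ldots,v_N)\in\R^{N+1}$, put
\[
\Xi_j(v):=v_j-\frac1K\sum_{t=1}^Kv_{\ell_t},
\qquad
\xi_j(v):=\E\,\Xi_j(v),
\qquad
I(v):=\sum_{\ell=1}^Nw_\ell^2(v_\ell-v_0)^2.
\]
Then
\begin{equation}\label{eq.anova}
\sum_{j=0}^{N-1}p^{-2j}R_j^2\,\xi_j(v)^2=I(v),
\qquad
p^{-2j}R_j^2\operatorname{Var}\Xi_j(v)\leq\frac{I(v)}K.
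\end{equation}
For the identity, place masses $w_\ell^2$ at the points $v_\ell$, in the order $\ell=N,\ldots,1$.
Adding the $j$th mass increases the moment of inertia about the center of mass by $\frac{w_j^2T_j^2}{w_j^2+T_j^2}\xi_j^2=p^{-2j}R_j^2\xi_j^2$, and moving the center to $v_0$ adds $T_0^2\xi_0^2$.
The inequality follows from $p^{-j}R_j\leq T_j$ and $\operatorname{Var}v_{\ell_1}\leq I(v)/T_j^2$.

\medskip\noindent\textit{Upper bound.}
By~\eqref{eq.anova}, the angular part of $\|dF\|^2$ is
\[
\sum_jp^{-2j}R_j^2\,\E\,\Xi_j(du)^2\leq\Big(1+\frac NK\Big)\sum_\ell\rho_\ell^2\,d\theta_\ell^2.
\]
Next, $S_j$ is a $(1/p)$-Lipschitz function of $\rho$, and so $|dR_j|\leq|d\rho_j|+\|d\rho\|/p$, where $d\rho_0:=0$.
The unit vector $(w_\ell/T_j)_{\ell>j}$ has differential of norm at most $\|d\rho\|/(pS_j)$, and taking the $K$th tensor power multiplies this norm by $\sqrt K$.
Since $R_j\leq S_j$, the radial part of $\|dF\|^2$ is at most $(\gamma^2+1+o(1))\|d\rho\|^2$.

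\medskip\noindent\textit{Lower bound.}
Take $x$ and $x'$, and put $\Delta:=\rho-\rho'$ and $v:=u-u'$.
A bar will indicate a quantity computed from the radii $\bar\rho_\ell:=\sqrt{\rho_\ell\rho'_\ell}$.
Applying $|ae^{\I\varphi}-a'|^2\geq aa'|e^{\I\varphi}-1|^2$ in each coordinate gives
\begin{equation}\label{eq.Fj}
\|F_j(x)-F_j(x')\|^2\geq R_jR_j'\eta_j^KD_j^2,
\qquad
\eta_j:=\frac{\bar T_j^2}{T_jT_j'}\leq1,
\qquad
D_j^2:=\E\big|e^{\I\bar\Xi_j(v)/p^j}-1\big|^2\leq4.
\end{equation}
We claim that, with $\Delta_0:=0$,
\begin{equation}\label{eq.radii}
R_jR_j'\eta_j^K\geq\bar R_j^2-\tfrac2{27}\Delta_j^2-o(1)\|\Delta\|^2.
\end{equation}
First, $2T_jT_j'(1-\eta_j)\leq\sum_{\ell>j}(w_\ell-w_\ell')^2$, and so
\[
R_jR_j'(1-\eta_j^K)\leq KS_jS_j'(1-\eta_j)\leq K\|\Delta\|^2/p^2.
\]
It remains to compare $R_jR_j'$ with $\bar R_j^2$.
For $j=0$, we have $\bar R_0^2\leq R_0R_0'$ since $\eta_0\leq1$.
For $j\geq1$, put $A:=\rho_j\rho_j'$, $B:=S_jS_j'$ and $H:=\rho_jS_j'-\rho_j'S_j$.
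Since $\bar S_j^2\leq B$,
\[
\bar R_j^2-R_jR_j'\leq\frac{AB}{A+B}-\frac{AB}{\sqrt{(A+B)^2+H^2}}\leq\frac{ABH^2}{2(A+B)^3}.
\]
Recall that $|S_j-S_j'|\leq\|\Delta\|/p$.
If $|S_j-S_j'|>\sqrt B/K$, then $\bar R_j^2\leq B\leq\|\Delta\|^2/K^2$, and~\eqref{eq.radii} is immediate.
Otherwise, assume by symmetry that $\rho_j'\leq\rho_j$.
Then $H=\Delta_jS_j'+\rho_j'(S_j'-S_j)$ satisfies
\[
|H|\leq(1+1/K)\sqrt B\,|\Delta_j|+\sqrt A\,\|\Delta\|/p.
\]
Both $AB^2$ and $A^2B$ are at most $\frac4{27}(A+B)^3$, and so~\eqref{eq.radii} follows.

Adding a multiple of $2\pi p^j$ to $v_j$ changes none of $D_0,\ldots,D_{N-1}$.
Do this successively for $j=N-1,\ldots,0$ so that $|\bar\xi_j(v)|\leq\pi p^j$.
Now $v_0\in2\pi\Z$, and applying the group element $v_0/2\pi$ to $x'$ shows that
\[
d([x],[x'])^2\leq\|\Delta\|^2+\bar I(v).
\]
We have $|e^{\I\varphi}-1|\geq\frac2\pi|\varphi|$ for $|\varphi|\leq\pi$.
The triangle inequality in $L^2$ and~\eqref{eq.anova} then give
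\[
\bar R_jD_j\geq\frac2\pi p^{-j}\bar R_j|\bar\xi_j(v)|-\sqrt{\bar I(v)/K},
\qquad\text{hence}\qquad
\sum_j\bar R_j^2D_j^2\geq\Big(\frac4{\pi^2}-o(1)\Big)\bar I(v).
\]
Combining this with~\eqref{eq.Fj} and~\eqref{eq.radii}, we conclude that
\[
\|F(x)-F(x')\|^2
\geq\Big(\gamma^2-\frac8{27}-o(1)\Big)\|\Delta\|^2+\sum_j\bar R_j^2D_j^2
\geq\Big(\frac4{\pi^2}-o(1)\Big)d([x],[x'])^2.
\]
This proves Theorem~\ref{thm.upper}(a).\qed

\subsection{Proof of Theorem~\ref{thm.upper}(b): All diagonal groups}

Here $\lesssim$ hides universal constants.
We use two facts about lattices.
\begin{itemize}
\item
(Babai~\cite{Babai}.) Every point in the span of $s$ independent vectors of length at most $\lambda$ is within $\frac12\sqrt s\,\lambda$ of the lattice they generate.
\item
(H\aa stad~\cite{Hastad}.) For every full-rank lattice $\mathcal L\subset\R^N$ and $v\in\R^N$, some nonzero $m$ in the dual lattice satisfies $\operatorname{dist}(v,\mathcal L)\leq(6N^2+1)\operatorname{dist}(m\cdot v,\Z)/\|m\|$.
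\end{itemize}
Let $\Gamma\subseteq\Z^N$ be the lattice of all $m$ for which $e^{\I m\cdot\theta}$ is $G$-invariant.
By duality, $\operatorname{diag}(e^{\I\theta_j})_j\in G$ exactly when $\theta\in2\pi\Gamma^*$.
Put $|m|_\rho:=(\sum_jm_j^2/\rho_j^2)^{1/2}$, and let $\lambda_1\leq\cdots\leq\lambda_N$ be the successive minima of $\Gamma$ in this norm.
For integer $m\neq0$,
\[
\Big|\frac{\partial}{\partial\rho_j}\frac1{|m|_\rho}\Big|
=\frac{m_j^2}{\rho_j^3|m|_\rho^3}
\leq\Big(\frac{|m_j|}{\rho_j|m|_\rho}\Big)^3,
\]
and so $1/|m|_\rho$ is $1$-Lipschitz in $\rho$.
Taking minima and maxima, $\delta_s:=1/(\sqrt N\lambda_s)$ is also $1$-Lipschitz.
Let $\nu_s$ be the probability measure on $\Gamma$ proportional to $e^{-2Y}$, where $Y(m):=\delta_s|m|_\rho$, and define
\[
F:=(\rho,F_1,\ldots,F_N),
\qquad
F_s(x):=\delta_s\big(\sqrt{\nu_s(m)}\,e^{\I m\cdot\theta}\big)_{m\in\Gamma}\in\ell^2(\Gamma).
\]

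\noindent\textit{Upper bound.}
Let $n(R)$ count the $m\in\Gamma$ with $Y(m)\leq R$.
A maximal $4N$-separated subset of these points has size at most $(1+R/(2N))^N$ by comparing volumes, and so $n(R)\leq e^{R/2}n(4N)$.
It follows that $\sum_me^{-Y}=\int_0^\infty n(R)e^{-R}dR\leq2n(4N)$, while $\sum_me^{-2Y}\geq e^{-8N}n(4N)$.
Hence $\E_{\nu_s}e^Y\leq2e^{8N}$, which implies $\E_{\nu_s}Y^4\lesssim N^4$.

The angular part of $\|dF_s\|^2$ is $\delta_s^2\,\E_{\nu_s}(m\cdot d\theta)^2\leq\E_{\nu_s}Y^2\cdot\sum_j\rho_j^2d\theta_j^2$.
The radial part is $(d\delta_s)^2+\delta_s^2\operatorname{Var}_{\nu_s}(dY)$, and the Lipschitz bounds above give $\delta_s|dY|\leq(Y+Y^2)\|d\rho\|$.
So each $F_s$ is $O(N^2)$-Lipschitz, and $\beta(F)\lesssim N^{5/2}$.

\medskip\noindent\textit{Lower bound.}
First suppose that $x$ and $x'$ have the same radii.
Put $v:=\theta-\theta'$ and $\varepsilon:=\|F(x)-F(x')\|$.
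If $m_0\in\Gamma$ satisfies $\delta_s|m_0|_\rho\leq2$, then $\nu_s(m)\leq e^4\nu_s(m+m_0)$ for all $m$.
Taking $L^2(\nu_s)$ norms in the inequality $|e^{\I m_0\cdot v}-1|\leq|e^{\I(m+m_0)\cdot v}-1|+|e^{\I m\cdot v}-1|$ gives
\begin{equation}\label{eq.short}
|e^{\I m_0\cdot v}-1|\leq(1+e^2)\,\varepsilon/\delta_s.
\end{equation}
Now take any nonzero $m\in\Gamma$, and let $s$ be the largest index with $\lambda_s\leq|m|_\rho$.
By maximality, $m$ lies in the span of $s$ independent vectors in $\Gamma$ of norm at most $\lambda_s$.
Cut the segment from $0$ to $m$ into $\lceil\delta_s|m|_\rho\rceil\leq2\sqrt N\delta_s|m|_\rho$ equal pieces.
By Babai's bound, each cut point is within $1/(2\delta_s)$ of $\Gamma$.
So $m$ is a sum of that many lattice vectors, each satisfying~\eqref{eq.short}, and
\[
|e^{\I m\cdot v}-1|\lesssim\sqrt N\,|m|_\rho\,\varepsilon.
\]
Apply H\aa stad's theorem to the lattice $\operatorname{diag}(\rho)\Gamma^*$ and the point $\operatorname{diag}(\rho)v/2\pi$.
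This gives
\[
d([x],[x'])\leq\operatorname{dist}\big(\operatorname{diag}(\rho)v,\ 2\pi\operatorname{diag}(\rho)\Gamma^*\big)\lesssim N^{5/2}\varepsilon.
\]

For general $x$ and $x'$, let $x''$ have the radii of $x$ and the angles of $x'$.
The inequality $a|e^{\I\varphi}-1|\leq2|ae^{\I\varphi}-a'|$ for $a,a'\geq0$ shows that $\|F(x)-F(x'')\|\leq2\|F(x)-F(x')\|$.
Therefore
\[
d([x],[x'])\leq\|\rho-\rho'\|+d([x],[x''])\lesssim N^{5/2}\|F(x)-F(x')\|,
\]
and $F$ has distortion $O(N^5)$.\qed

\section{Integral combinations of max filters and proof of Theorem~\ref{thm.closure}}\label{sec.closure}

\subsection{Discretization}

For finite groups and Lipschitz densities, \cite[Theorem~13]{CIMW} shows by Riemann sums that integrals of max filters lie in $\clM$.
Random sampling removes both hypotheses.

\begin{lemma}\label{lem.sample}
Let $G\leq\operatorname{O}(V)$ be compact, and let $\nu$ be a signed Borel measure on $V$ with $\int\|y\|\,d|\nu|<\infty$.
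Then $x\mapsto\int\llangle[x],[y]\rrangle\,d\nu(y)$ is within $O_{G,\nu}(m^{-1/2})$, in Lipschitz norm, of a linear combination of $m$ max filters.
\end{lemma}

\begin{proof}
By homogeneity in $y$ and the Jordan decomposition, we may assume that $\nu$ is a probability measure on the unit sphere.
For $x\neq x'$, put
\[
\Theta_{x,x'}(y):=\frac{\llangle[x],[y]\rrangle-\llangle[x'],[y]\rrangle}{\|x-x'\|}\in[-1,1].
\]
Compact linear groups are real algebraic, so the sets $\{y:\Theta_{x,x'}(y)>t\}$ form a semialgebraic family.
Such a family has finite VC dimension $D$ \cite[Chapter~5]{vdD}.
The empirical measure $\nu_m$ of $m$ independent samples therefore satisfies $\E\sup_A|\nu_m(A)-\nu(A)|\leq C\sqrt{D/m}$, where $A$ ranges over the family \cite[Theorem~8.3.23]{Vershynin}.
(By continuity, we need only rational $x$, $x'$ and $t$, so the supremum is measurable.)
Fix a sample that meets this bound.
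Integrating over $t\in[-1,1]$ gives $|\int\Theta_{x,x'}\,d(\nu_m-\nu)|\leq2C\sqrt{D/m}$ for all $x\neq x'$.
\end{proof}

\subsection{Application 1: Roots of unity and phase retrieval}\label{sec.roots}

We first confirm that the map in Example~\ref{ex.known}(a) attains the known Euclidean distortion.
Write $c:=\cos\frac\pi{2r}$ and $s:=\sin\frac\pi{2r}$.
At a unit vector $x$, the derivative of $h$ sends $x$, $\I x$, and the complex orthogonal complement of $x$ to mutually orthogonal subspaces, stretching them by $1$, $rs$ and $\sqrt{2c^2+rs^2}$.
The largest of these is $rs$, because $\tan^2\frac\pi{2r}\geq\frac2{r(r-1)}$; check this directly for $r\leq5$, and use $\tan t\geq t$ for $r\geq6$.
Next, take unit vectors with $x^*x'=te^{\I\varphi}$, $t\geq0$ and $|\varphi|\leq\pi/r$.
Since $c^2\geq(r-1)s^2$ and $\sin\frac{|\varphi|}2\leq s\sin\frac{r|\varphi|}2$,
\[
\langle h(x),h(x')\rangle=t(c^2t+s^2t^{r-1}\cos r\varphi)\leq t(c^2+s^2\cos r\varphi)\leq t\cos\varphi=\llangle[x],[x']\rrangle.
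\]
As $h$ is homogeneous and preserves norms, this gives $\alpha(h)\geq1$.
So $h$ has distortion at most $rs$.

\begin{proof}[Proof of Theorem~\ref{thm.closure} in case (a), and in case (b) with $r=1$]
Let $y$ be a standard complex Gaussian vector, let $x$ be a unit vector, and put $\zeta:=x^*y$.
Then $\llangle[x],[y]\rrangle=|\zeta|\,\tau_r(\arg\zeta)$.
The vector $y-\zeta x$ is independent of $\zeta$ and circularly symmetric, and so
\[
\E[yy^*-I\mid\zeta]=(|\zeta|^2-1)\,xx^*,
\qquad
\E[y^{\otimes r}\mid\zeta]=\zeta^rx^{\otimes r}.
\]
Consequently,
\begin{align*}
\E\big[(yy^*-I)\,\llangle[x],[y]\rrangle\big]&=\hat\tau_r(0)\,\big(\E|\zeta|^3-\E|\zeta|\big)\,xx^*,\\
\E\big[y^{\otimes r}\,\llangle[x],[y]\rrangle\big]&=\hat\tau_r(r)\,\E|\zeta|^{r+1}\,x^{\otimes r}.
\end{align*}
Both constants are nonzero, by~\eqref{eq.fourier} and $\E|\zeta|^3>\E|\zeta|$.
By homogeneity, every coordinate of $h$ is an integral of max filters, and Lemma~\ref{lem.sample} applies.
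In case (b) with $r=1$, the max filter is $|\zeta|$ and $h(x)=xx^*/\|x\|$ in column notation.
The first identity then holds with $1$ in place of $\hat\tau_r(0)$, using a real Gaussian vector in the real case.
\end{proof}

\subsection{Application 2: Orthogonal and unitary groups}

In case (b), the max filter is the nuclear norm $\llangle[X],[Y]\rrangle=\|XY^*\|_*$.
For a positive definite matrix $B$, put $\phi_B(X):=\|XB^{1/2}\|_*$.
We will obtain $h$ by differentiating $\phi_B$ at $B=I$, and the next lemma shows that this is legitimate in Lipschitz norm.

\begin{lemma}\label{lem.derivative}
For matrices $X$ of any fixed shape, $\|\phi_B-\phi_I\|_{\Lip}\to0$ as $B\to I$.
For every self-adjoint $E$, the quotient $(\phi_{(I+tE)^{-1}}-\phi_I)/t$ converges in Lipschitz norm, as $t\to0$, to $X\mapsto-\frac12\tr\big(E(X^*X)^{1/2}\big)$.
\end{lemma}

\begin{proof}
Since $\int_0^\infty\log(1+\sigma^2/s^2)\,ds=\pi\sigma$ for $\sigma\geq0$,
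\begin{equation}\label{eq.logdet}
\phi_B(X)=\frac1\pi\int_0^\infty\log\det(I+s^{-2}XBX^*)\,ds.
\end{equation}
The integrand differs from $\log\det(s^2B^{-1}+X^*X)$ by a term independent of $X$.
Let $B^{-1}=I+E$ with $\|E\|_{\mathrm{op}}<1$, and put $R:=(s^2I+X^*X)^{-1}$.
At every $X$ of full rank,
\[
\nabla\phi_B(X)=\frac2\pi\int_0^\infty X(R^{-1}+s^2E)^{-1}ds=\sum_{k\geq0}\frac2\pi\int_0^\infty XR\,(-s^2ER)^k\,ds.
\]
Here $\|s^2R\|_{\mathrm{op}}\leq1$ and $\|XR\|\leq\sum_i\sigma_i/(\sigma_i^2+s^2)$, where the $\sigma_i$ are the singular values of $X$.
These bounds justify differentiating under the integral sign, and they show that the $k$th term has norm at most $\operatorname{rank}(X)\,\|E\|_{\mathrm{op}}^k$.
The Lipschitz norm is the essential supremum of the norm of the gradient.
So the first claim holds, and the difference quotients are Cauchy in Lipschitz norm.
By~\eqref{eq.logdet}, their pointwise limit is $-\frac1\pi\int_0^\infty\tr(EX^*XR)\,ds=-\frac12\tr(E(X^*X)^{1/2})$.
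\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.closure} in case (b)]
It suffices to show that the nuclear norm $\phi_I$ lies in $\clM$.
Indeed, the substitution $X\mapsto XB^{1/2}$ is bounded in Lipschitz norm and sends max filters to max filters, so every $\phi_B$ then lies in $\clM$.
By Lemma~\ref{lem.derivative}, so does every coordinate $\tr(Eh(X))$ of $h$.

If $r\geq N$, then $\phi_I$ is the max filter whose template is $I_N$ padded with zero rows.
Suppose $r<N$.
Let $Y=[Z\ \ Z']$ be a standard Gaussian $r\times N$ matrix, with $Z$ square.
For a real polynomial $q$ on the self-adjoint $r\times r$ matrices, put $\tilde q(S):=\E\,q(S+Z'Z'^*)$.
Write $X=[\Sigma\ \ 0]U$ with $U$ orthogonal or unitary.
Since $YU^*$ has the same law as $Y$ and the same Gram matrix $YY^*$,
\[
\E\big[q(YY^*)\,\|XY^*\|_*\big]=\E\big[\tilde q(ZZ^*)\,\|Z\Sigma\|_*\big]=\E\big[\tilde q(ZZ^*)\,\|ZX\|_*\big].
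\]
By Lemma~\ref{lem.sample}, this function of $X$ lies in $\clM$.

Every polynomial arises as some $\tilde q$, because $\tilde q-q$ has lower degree than $q$.
Polynomials are dense in $L^2$ of the law of $ZZ^*$, because this law has a finite exponential moment.
Also, $X\mapsto\|ZX\|_*$ is $\|Z\|$-Lipschitz.
By Cauchy--Schwarz, we may therefore replace $\tilde q$ by the normalized indicator function of the set $\{S:\|S-I\|_{\mathrm{op}}<\eta\}$ and remain in $\clM$.
That is,
\[
X\longmapsto\E\big[\|ZX\|_*\ \big|\ \|ZZ^*-I\|_{\mathrm{op}}<\eta\big]
\]
lies in $\clM$ for every $\eta>0$.
Finally, $\|ZX\|_*=\phi_{Z^*Z}(X^*)$ and $\|Z^*Z-I\|_{\mathrm{op}}=\|ZZ^*-I\|_{\mathrm{op}}$.
By Lemma~\ref{lem.derivative}, these functions converge to $\|X\|_*$ in Lipschitz norm as $\eta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Babai}
L.~Babai, On Lov\'asz' lattice reduction and the nearest lattice point problem, Combinatorica 6 (1986) 1--13.

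\bibitem{BD}
R.~Balan, C.~B.~Dock, Lipschitz analysis of generalized phase retrievable matrix frames, SIAM J.\ Matrix Anal.\ Appl.\ 43 (2022).

\bibitem{BT}
R.~Balan, E.~Tsoukanis, $G$-invariant representations using coorbits: Bi-Lipschitz properties, arXiv:2308.11784.

\bibitem{BDMQV}
B.~Blum-Smith, H.~Derksen, D.~G.~Mixon, Y.~Qaddura, B.~Vose, Estimating the Euclidean distortion of an orbit space, arXiv:2506.04425.

\bibitem{CIM}
J.~Cahill, J.~W.~Iverson, D.~G.~Mixon, Towards a bilipschitz invariant theory, arXiv:2305.17241.

\bibitem{CIMP}
J.~Cahill, J.~W.~Iverson, D.~G.~Mixon, D.~Packer, Group-invariant max filtering, arXiv:2205.14039.

\bibitem{CIMW}
J.~Cahill, J.~W.~Iverson, D.~G.~Mixon, N.~Willey, Approximation theorems in bilipschitz invariant theory, arXiv:2603.23643.

\bibitem{vdD}
L.~van den Dries, Tame Topology and O-minimal Structures, Cambridge University Press, 1998.

\bibitem{EB}
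S.~Eriksson-Bique, Quantitative bi-Lipschitz embeddings of bounded-curvature manifolds and orbifolds, Geom.\ Topol.\ 22 (2018).

\bibitem{Hastad}
J.~H\aa stad, Dual vectors and lower bounds for the nearest lattice point problem, Combinatorica 8 (1988) 75--81.

\bibitem{HR}
I.~Haviv, O.~Regev, The Euclidean distortion of flat tori, J.\ Topol.\ Anal.\ 5 (2013).

\bibitem{KN}
S.~Khot, A.~Naor, Nonembeddability theorems via Fourier analysis, Math.\ Ann.\ 334 (2006).

\bibitem{MP}
D.~G.~Mixon, D.~Packer, Max filtering with reflection groups, arXiv:2212.05104.

\bibitem{Tsoukanis}
E.~Tsoukanis, Distortion of random max filters over reflection groups, arXiv:2611.00305.

\bibitem{Vershynin}
R.~Vershynin, High-Dimensional Probability, Cambridge University Press, 2018.

\bibitem{XXX}
Y.~Xia, Z.~Xu, Z.~Xu, Stability in phase retrieval: Characterizing condition numbers and the optimal vector set, arXiv preprint, 2024.

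\end{thebibliography}

\end{document}
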